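# A short proof of the Lyapunov theorems for Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Latushkin and Montgomery-Smith that an evolutionary family on a Banach space has an exponential dichotomy exactly when the generator of its evolutionary semigroup is invertible. The spectral mapping theorem for this semigroup follows. The dichotomy projections are defined by a formula, and both exponential estimates come from one Neumann series.

## 1. Introduction

Let $A$ generate a $C_0$-semigroup on a complex Banach space $E$, and consider the equation $y'=Ay$. When $A$ is bounded, Lyapunov's theorem reads off the growth of the solutions from $\sigma(A)$, because
$$\sigma(e^{tA})\setminus\{0\}=\exp(t\sigma(A)),\qquad t>0. \tag{1}$$
For unbounded $A$ this identity may fail. For a nonautonomous equation $y'=A(t)y$, the spectra of the coefficients do not decide stability even in dimension two.

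Latushkin and Montgomery-Smith [LM1, LM2] found a replacement for $\sigma(A)$ that works in both situations. Let $U(x,s)$ be the propagator of the equation, and let $D$ be the generator of the semigroup
$$(e^{tD}f)(x)=U(x,x-t)f(x-t),\qquad x\in\mathbb R,\ t\ge0, \tag{2}$$
on $L_p(\mathbb R;E)$. Formally, $D=-d/dx+A(x)$. Their main result [LM1, Theorems 4 and 5] is that $D$ satisfies (1), and that $D$ is invertible if and only if the equation has an exponential dichotomy, which they call spectral hyperbolicity.

In this article we derive the result from one observation. Conjugating $D$ by the weight $\cosh\lambda(x-s)$ changes it by an operator of norm at most $\lambda$, wherever the center $s$ is placed. So if $f$ is supported near $s$, then $D^{-1}f$ decays exponentially on both sides of $s$. For a suitable $f$, the two tails of $D^{-1}f$ are the stable and the unstable parts of a prescribed vector.

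We treat the nonautonomous case first, for every Banach space $E$, on $L_p$ and on $C_0$ at once. We obtain the dichotomy directly from $D^{-1}$ and then deduce the spectral mapping theorem. The autonomous and periodic results [LM1, Theorems 1–3], which were steps in the original proof, come last. We do not discuss the separate Hilbert space result [LM1, Theorem 6].

Earlier proofs mostly follow one of two routes. The first proves the spectral mapping theorem, by a change of variables [LM2] or with approximate eigenfunctions [RS]. It then shows that the Riesz projection of $e^{tD}$ is a multiplication operator and transfers its properties to the fibers; see [R, LR] and the accounts in [CL, Chapter 3] and [EN, §VI.9]. Baskakov [B] works instead through difference operators. The second route is Perron's method of admissibility; see [S] and the recent version [DT]. It splits $E$ with a test function and bounds the projections. It then treats the two subspaces separately, by a uniform bound, a gain over a fixed time, and an iteration.

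The second route is the closest to ours, and we take from it the test function and the splitting argument. Conjugation by a weight is the method of Combes and Thomas [CT]. As we recall, weights also supply the decay in the dichotomies for equations of mixed type in [HSS]. Chen and Zhang [CZ] obtain dichotomy exponents for delay equations by assuming admissibility in two exponentially weighted spaces. Our contribution is the combination of these ideas: the single estimate of Lemma 2 replaces all the estimates that follow the splitting in Perron's method. The proof also needs no approximate eigenfunctions and no structure theorem for the Riesz projection. It uses only the basic properties of a generator, the Neumann series, and the spectral radius formula.

*Notation.* $X$ denotes either $L_p(\mathbb R;E)$, $1\le p<\infty$, or the space $C_0(\mathbb R;E)$ of continuous functions vanishing at infinity. We write $\|\cdot\|_\infty$ for the supremum norm, $\rho(\cdot)$ for the resolvent set, and $\mathbb T$ for the unit circle. A bounded scalar function is identified with the operator of multiplication by it.

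## 2. Nonautonomous case

Let $\{U(x,s)\}_{x\ge s}$ be an evolutionary family on $E$. This means that $U$ is jointly strongly continuous and
$$U(s,s)=I,\qquad U(x,r)U(r,s)=U(x,s),\qquad \|U(x,s)\|\le Ce^{\beta(x-s)}\qquad(x\ge r\ge s).$$
Then (2) is a $C_0$-semigroup on $X$, as one checks on the dense set of continuous functions with compact support. Put $c=\sup\{\|U(x,s)\|:0\le x-s\le1\}$.

**Definition** ([LM1]). The family $U$ is *spectrally hyperbolic* if there are a bounded, strongly continuous family of projections $P(s)$, $s\in\mathbb R$, and constants $M,\lambda>0$ with the following properties for $x\ge s$:

- (H1) $P(x)U(x,s)=U(x,s)P(s)$.
- (H2) $\|U(x,s)y\|\le Me^{-\lambda(x-s)}\|y\|$ on $\operatorname{Im}P(s)$, and $\|U(x,s)y\|\ge M^{-1}e^{\lambda(x-s)}\|y\|$ on $\operatorname{Ker}P(s)$.
- (H3) $U(x,s)\operatorname{Ker}P(s)$ is dense in $\operatorname{Ker}P(x)$.

**Theorem 1.** *For each $t>0$ the following are equivalent:*

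1. *$0\in\rho(D)$;*
2. *$U$ is spectrally hyperbolic;*
3. *$\sigma(e^{tD})\cap\mathbb T=\varnothing$.*

The first lemma records two standard facts about $D$.

**Lemma 1.** *Let $u\in\operatorname{Dom}D$ and $f=Du$.*

(a) *The function $u$ has a continuous representative. It satisfies $\|u\|_\infty\le c(\|u\|_X+\|f\|_X)$ and*
$$u(x)=U(x,s)u(s)-\int_s^xU(x,r)f(r)\,dr,\qquad x\ge s. \tag{3}$$

(b) *If $\varphi$ is a smooth scalar function with $\varphi,\varphi',\varphi''$ bounded, then $\varphi u\in\operatorname{Dom}D$ and $D(\varphi u)=\varphi f-\varphi'u$.*

*Proof.* Integrating the derivatives of $(\tau-1)e^{\tau D}u$ and of $e^{\tau D}u$ gives
$$u=\int_0^1e^{\tau D}\bigl(u+(\tau-1)f\bigr)\,d\tau,\qquad u=e^{tD}u-\int_0^te^{\tau D}f\,d\tau .$$
These integrals can be computed pointwise (in $L_p$, almost everywhere, by Fubini's theorem). The first identity becomes
$$u(x)=\int_{x-1}^xU(x,r)\bigl(u(r)+(x-r-1)f(r)\bigr)\,dr .$$
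The right side is continuous by dominated convergence, and Hölder's inequality gives the stated bound. The second identity is (3) with $s=x-t$. It holds for every $x$, since both sides are continuous. For (b), differentiate $e^{tD}(\varphi u)=\varphi(\cdot-t)\,e^{tD}u$ at $t=0$. ∎

The second lemma is the main estimate.

**Lemma 2.** *Let $0\in\rho(D)$, $K=\|D^{-1}\|$, and $0<\lambda<1/K$. There is a constant $M_0$ such that, for every $s\in\mathbb R$ and every $f\in X$ supported in $[s,s+1]$,*
$$\|(D^{-1}f)(x)\|\le M_0e^{-\lambda|x-s|}\|f\|_X,\qquad x\in\mathbb R .$$

*Proof.* Let $\varphi(x)=1/\cosh\lambda(x-s)$ and $\psi=-\varphi'/\varphi$. Then $|\psi|\le\lambda$, so $\|\psi D^{-1}\|\le\lambda K<1$. By the Neumann series there is $h\in X$ with
$$h+\psi D^{-1}h=f/\varphi,\qquad \|h\|_X\le\frac{\cosh\lambda}{1-\lambda K}\,\|f\|_X .$$
Lemma 1(b) gives $D(\varphi D^{-1}h)=\varphi\,(h+\psi D^{-1}h)=f$, that is, $D^{-1}f=\varphi D^{-1}h$. Now use $\varphi(x)\le2e^{-\lambda|x-s|}$ and the bound $\|D^{-1}h\|_\infty\le c(K+1)\|h\|_X$ from Lemma 1(a). ∎

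*Proof of Theorem 1.* **1 ⇒ 2.** Fix $\lambda$ as in Lemma 2, and a continuous $\alpha\ge0$ on $\mathbb R$, supported in $[0,1]$, with $\int\alpha=1$. For $s\in\mathbb R$ and $y\in E$ let $f_{s,y}(x)=\alpha(x-s)U(x,s)y$, extended by zero for $x<s$. Define
$$u_{s,y}=D^{-1}f_{s,y},\qquad P(s)y=y-u_{s,y}(s). \tag{4}$$
The map $s\mapsto f_{s,y}$ is continuous into $X$. By Lemma 1(a), $s\mapsto u_{s,y}$ is continuous in the supremum norm. Hence $P$ is strongly continuous.

By (3),
$$U(x,s)P(s)y=\Bigl(\int_{x-s}^\infty\alpha\Bigr)U(x,s)y-u_{s,y}(x),\qquad x\ge s,$$
and the first term on the right vanishes for $x\ge s+1$. Since $\|f_{s,y}\|_X\le c\|\alpha\|_\infty\|y\|$, Lemma 2 gives a constant $M$, independent of $s$ and $y$, such that
$$\begin{aligned}\|U(x,s)P(s)y\|&\le Me^{-\lambda(x-s)}\|y\|,&&x\ge s,\\ \|u_{s,y}(x)\|&\le Me^{-\lambda(s-x)}\|y\|,&&x\le s.\end{aligned} \tag{5}$$
In particular, $\|P(s)\|\le M$. The rest of this implication is algebra.

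Call $w$ a *decaying solution* on an interval if $e^{\lambda|x|}w(x)$ is bounded there and $w(x)=U(x,r)w(r)$ for all $r\le x$ in the interval. Let $S(s)$ and $N(s)$ be the spaces of values at $s$ of the decaying solutions on $[s,\infty)$ and on $(-\infty,s]$, respectively. Restricting and prolonging solutions shows that
$$U(x,s)S(s)\subset S(x),\qquad U(x,s)N(s)=N(x),\qquad x\ge s. \tag{6}$$
A vector in $S(s)\cap N(s)$ lies on a decaying solution $w$ on $\mathbb R$. Then $w\in X$ and $e^{\tau D}w=w$ for all $\tau\ge0$, so $Dw=0$ and $w=0$. Thus $S(s)\cap N(s)=\{0\}$.

By (3) and (5), $u_{s,y}$ is a decaying solution on $(-\infty,s]$. Hence $y-P(s)y\in N(s)$, while $P(s)y\in S(s)$ by (5). So $P(s)$ is the projection onto $S(s)$ along $N(s)$. Now (6) gives (H1) and (H3), and (5) gives the first half of (H2).

For the second half, let $y\in N(s)$ and $z=U(x,s)y$. Since $z\in N(x)$, we have $u_{x,z}(x)=z$. Thus $y-u_{x,z}(s)$ belongs to $N(s)$ and is annihilated by $U(x,s)$. It therefore also belongs to $S(s)$, and so it is zero. By (5),
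$$\|y\|=\|u_{x,z}(s)\|\le Me^{-\lambda(x-s)}\|z\| .$$

**2 ⇒ 3.** The projection $(\mathcal Pf)(x)=P(x)f(x)$ on $X$ commutes with the semigroup. By (H2), for $\tau\ge0$,
$$\|e^{\tau D}f\|\le Me^{-\lambda\tau}\|f\|\ \text{ on }\operatorname{Im}\mathcal P,\qquad \|e^{\tau D}f\|\ge M^{-1}e^{\lambda\tau}\|f\|\ \text{ on }\operatorname{Ker}\mathcal P .$$
By the spectral radius formula, it suffices to show that $e^{tD}$ maps $\operatorname{Ker}\mathcal P$ onto itself. The image is closed. So we need only solve $e^{tD}f=g$ for continuous, compactly supported $g\in\operatorname{Ker}\mathcal P$, since such $g$ are dense in $\operatorname{Ker}\mathcal P$.

By (H2) and (H3) there is a unique $f(x)\in\operatorname{Ker}P(x)$ with $U(x+t,x)f(x)=g(x+t)$. This $f$ has compact support. Put $Q=I-P$. As $x\to x_0$, we have $Q(x)f(x_0)\to f(x_0)$ and, by (H2),
$$\|f(x)-Q(x)f(x_0)\|\le M\,\|g(x+t)-U(x+t,x)Q(x)f(x_0)\|\to0 .$$
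Hence $f$ is continuous, $f\in\operatorname{Ker}\mathcal P$, and $e^{tD}f=g$.

**3 ⇒ 1.** Let $Rf=\int_0^te^{\tau D}f\,d\tau$. Then $DR=e^{tD}-I$ on $X$, and $RD=e^{tD}-I$ on $\operatorname{Dom}D$. So $1\in\rho(e^{tD})$ already implies that the closed operator $D$ is bijective. ∎

**Theorem 2.** *The set $\sigma(D)$ is a union of vertical lines, and*
$$\sigma(e^{tD})\setminus\{0\}=\exp(t\sigma(D)),\qquad t>0 .$$

*Proof.* For $\mu\in\mathbb C$, apply Theorem 1 to the family $e^{-\mu(x-s)}U(x,s)$, whose semigroup has generator $D-\mu$. Condition 3 depends only on $\operatorname{Re}\mu$, which proves the first claim. The implication 1 ⇒ 3 and the last step of the proof show that $\mu\in\rho(D)$ if and only if $e^{t\mu}\in\rho(e^{tD})$. ∎

*Remark.* Condition 2 does not involve $X$, so $\sigma(D)$ is the same in all these spaces. The proof also shows that $\mathcal P$ is the Riesz projection of $e^{tD}$ for the unit disk, and that every positive $\lambda<1/\|D^{-1}\|$ is a dichotomy exponent. The threshold cannot be raised: for the scalar equation $y'=-ay$ with $a>0$, one has $\|D^{-1}\|=1/a$.

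## 3. Autonomous case

Now let $U(x,s)=e^{(x-s)A}$, and write $B$ in place of $D$, so that
$$(e^{tB}f)(x)=e^{tA}f(x-t). \tag{7}$$

**Theorem 3.** *For each $t>0$ the following are equivalent:*

1. *$\sigma(e^{tA})\cap\mathbb T=\varnothing$ on $E$;*
2. *$0\in\rho(B)$ on $X$;*
3. *$\sigma(e^{tB})\cap\mathbb T=\varnothing$ on $X$.*

*Proof.* Theorem 1 gives 2 ⇔ 3. Assume 2. Since $B$ commutes with translations, the projection (4) does not depend on $s$. Then (H1)–(H3) and the spectral radius formula give 1.

Assume 1, and split $E$ and $X$ by the Riesz projection of $e^{tA}$ for the unit disk. The operator $e^{tB}$ is the pointwise action of $e^{tA}$ composed with a translation, which is an invertible isometry commuting with that action. So $e^{tB}$ has spectral radius less than one on the first summand, and has an inverse of spectral radius less than one on the second. This gives 3. ∎

For completeness we add the periodic results. Here the use of the test function is essentially that of Prüss [P].

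**Theorem 4.** *Consider (7) on the $2\pi$-periodic $E$-valued functions, either of class $L_p$, $1\le p<\infty$, or continuous. The following are equivalent:*

1. *$1\in\rho(e^{2\pi A})$;*
2. *$0\in\rho(B)$;*
3. *$1\in\rho(e^{2\pi B})$;*
4. *$i\mathbb Z\subset\rho(A)$, and for some constant $C'$ and all finite sums with $y_k\in E$,*
$$\Bigl\|\sum_k(A-ik)^{-1}y_ke^{ikx}\Bigr\|\le C'\Bigl\|\sum_ky_ke^{ikx}\Bigr\| .$$

*Proof.* The operator $e^{2\pi B}$ acts pointwise as $e^{2\pi A}$, so 1 ⇒ 3. The last step in the proof of Theorem 1 gives 3 ⇒ 2.

Assume 2. Lemma 1(a) holds for periodic functions, with the same proof. Given $y\in E$, extend $f(x)=\alpha(x)e^{xA}y$ periodically from $[0,2\pi)$, and put $u=B^{-1}f$. By (3), $u(0)=u(2\pi)=e^{2\pi A}(u(0)-y)$. Hence $(I-e^{2\pi A})(y-u(0))=y$. If $e^{2\pi A}z=z$, then $x\mapsto e^{xA}z$ defines a periodic element of $\operatorname{Ker}B$, so $z=0$. This proves 1.

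Finally, $B(e^{ikx}y)=e^{ikx}(A-ik)y$ for $y\in\operatorname{Dom}A$. If 1 and 2 hold, the argument for 3 ⇒ 2, applied to $A-ik$, gives $ik\in\rho(A)$. Then 4 holds with $C'=\|B^{-1}\|$.

Conversely, assume 4. Trigonometric polynomials are dense and $B$ is closed, so the multiplier in 4 extends to a bounded right inverse of $B$. If $Bu=0$, the $k$th Fourier coefficient of $u$ is fixed by every $e^{t(A-ik)}$. It therefore lies in $\operatorname{Ker}(A-ik)=\{0\}$. Thus $u=0$, and 2 follows. ∎
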